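# A direct proof that truncated Toeplitz operators need not have bounded symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranov, Chalendar, Fricain, Mashreghi and Timotin proved that the rank-one truncated Toeplitz operator $k_\zeta\otimes k_\zeta$ has a symbol in $L^p$, $2<p<\infty$, if and only if the boundary kernel $k_\zeta$ lies in $L^p$. This answered Sarason's question on bounded symbols in the negative. We prove the full equivalence in a few lines, using no theory of truncated Toeplitz operators. Necessity follows by applying the operator to one bounded function, and sufficiency from one identity for the Riesz projection. The same method gives explicit examples and the kernel estimate of the same authors.

## 1. The theorem and its known proofs

Let $L^p=L^p(\mathbb T)$ with normalized Lebesgue measure, and let $P_+$ be the orthogonal projection of $L^2$ onto $H^2$. For a nonconstant inner function $\Theta$, the orthogonal projection of $L^2$ onto the model space $K=H^2\ominus\Theta H^2$ is
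$$
Pg=P_+g-\Theta P_+(\overline\Theta g).
$$
M. Riesz's theorem says that $P_+$ is bounded on $L^p$ for $1<p<\infty$ [5, Chapter 4]. Hence so is $P$.

A function $\psi\in L^2$ is a *symbol* of a bounded operator $A$ on $K$ if
$$
Af=P(\psi f)\qquad\text{for all bounded } f\in K.
$$
Operators that have a symbol are called *truncated Toeplitz operators*. We write $(g\otimes h)f=\langle f,h\rangle g$.

Sarason [8] asked whether every bounded truncated Toeplitz operator has a bounded symbol. He asked this specifically for $k\otimes k$, where
$$
k(z)=\frac{1-\overline\alpha\,\Theta(z)}{1-\overline\zeta z}\in H^2,\qquad |\alpha|=|\zeta|=1. \tag{H}
$$
Classically, (H) holds for some $\alpha$ exactly when $\Theta$ has an angular derivative in the sense of Carathéodory at $\zeta$. In that case $\alpha=\Theta(\zeta)$ and $k$ is the boundary kernel $k_\zeta$; see [1] and [9, Chapter VI]. Our proofs use only (H) itself.

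The answer to Sarason's question is the main theorem of [3].

**Theorem 1** ([3, Theorem 5.3]). *Assume (H), and let $2<p<\infty$. Then $k\otimes k$ is a bounded truncated Toeplitz operator, and it has a symbol in $L^p$ if and only if $k\in L^p$. In particular, if $k\notin L^p$ for some such $p$, then $k\otimes k$ has no bounded symbol.*

### Previous work

The proof in [3] compares an arbitrary symbol with a distinguished one. Besides M. Riesz's theorem, it uses:

1. the theorem that the symbols of the zero operator form the space $\Theta H^2+\overline{\Theta H^2}$ [8, Theorem 3.1];
2. a formula for the projection onto the orthogonal complement of that space, and a resulting $L^p$ comparison between symbols [3, Lemmas 3.1 and 5.2];
3. a distinguished symbol, obtained from products of model-space functions and boundary evaluation in the model space of $\Theta^2$ [3, Lemmas 2.2 and 5.1];
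4. a comparison of the kernels for $\Theta$ and $\Theta^2$ [3, Lemma 2.4].

The shortest earlier argument I know for the last sentence of Theorem 1 is [3, Remark 5.5]. It starts from Sarason's criterion for $k\otimes k$ to have a bounded symbol [8, Section 5], so it also depends on a description of all the symbols of this operator.

Later work determined the spaces on which *every* bounded truncated Toeplitz operator has a bounded symbol. Baranov, Bessonov and Kapustin [2] characterized them by embedding measures and weak factorization. They also showed that it suffices for $\Theta$ to be one-component, meaning that $\{|\Theta|<r\}$ is connected for some $r\in(0,1)$. In 2026, Looi [6] and Ma [7] proved that this condition is necessary, as conjectured in [3]. These characterizations need further machinery, and they do not decide whether $k\otimes k$ has a symbol in $L^p$.

### What is new

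The contribution is the proof in Section 2, which uses none of items 1–4. Its necessity part never constructs a symbol or compares two symbols. It rests on the observation that an operator with a symbol in $L^p$ maps bounded functions into $L^p$. Its sufficiency part uses neither $\Theta^2$ nor boundary evaluation.

Section 3 constructs examples without the Ahern–Clark–Cohn criterion for $k\in L^p$ [1, 4], on which the examples in [3] rely. One of them answers Sarason's question without even M. Riesz's theorem. Section 4 obtains [3, Theorem 5.6] from the same observation.

Several ingredients have appeared before. The symbol below is that of [3, Lemma 5.1], written differently. The boundedness of $P$ on $L^p$ is also the analytic input in [3]. The vector $P1$ is used in [3, Section 3] to recover a normalized symbol. Lower bounds for $L^\infty$ symbol norms by pairing with test functions underlie [2] and appear in [7, Lemma 2.2].

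## 2. Proof of Theorem 1

Rotations preserve all $L^p$ norms, and multiplying $\Theta$ by a unimodular constant does not change $K$. Replacing $\Theta(z)$ by $\overline\alpha\,\Theta(\zeta z)$, we may therefore assume $\alpha=\zeta=1$. The definition of $k$ and its complex conjugate give, almost everywhere on $\mathbb T$,
$$
(1-z)k=1-\Theta,\qquad (1-z)\overline{zk}=\overline\Theta-1. \tag{1}
$$
Thus $k=\Theta\,\overline{zk}$ is orthogonal to $\Theta H^2$, so $k\in K$. Also $k(0)=1-\Theta(0)\ne0$.

**Necessity.** The function
$$
e=P1=1-\overline{\Theta(0)}\,\Theta
$$
belongs to $K$ and satisfies $|e|\le2$. Moreover $\langle e,k\rangle=\langle 1,k\rangle=\overline{k(0)}$. So every symbol $\psi$ of $k\otimes k$ satisfies
$$
\boxed{\ \overline{k(0)}\,k=P(\psi e).\ } \tag{2}
$$
If $\psi\in L^p$, the right side is in $L^p$. Hence $k\in L^p$.

**Sufficiency.** We show that $\varphi=k+\overline{zk}$ is always a symbol of $k\otimes k$. Since $|\varphi|\le 2|k|$, this will finish the proof.

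Let $f\in K$ be bounded, and put
$$
F=\overline{zk}\,f\in L^2,\qquad u=P_+F,\qquad c=\widehat F(-1)=\langle f,k\rangle .
$$
By (1), $(1-z)F=\overline\Theta f-f$. Apply $P_+$. Since $P_+(zF)=zu+c$ and $P_+(\overline\Theta f)=0$, we get
$$
f=c-(1-z)u.
$$
Using (1) again,
$$
P_+(\varphi f)=kf+u=ck-(1-\Theta)u+u=ck+\Theta u.
$$
Therefore $P(\varphi f)=ck=(k\otimes k)f$. $\qquad\blacksquare$

## 3. Explicit examples

To answer Sarason's question, one still needs a suitable inner function. The construction below is the classical Takenaka–Malmquist expansion of the kernel. We include all the details.

**Proposition 2.** *Let $a_n=(1-8^{-n})e^{it_n}$ for $n\ge1$, where either $t_n=2^{-n}$ for all $n$, or $t_n=n^{-2}$ for all $n$. Put*
$$
b_n(z)=\frac{1-\overline{a_n}}{1-a_n}\cdot\frac{z-a_n}{1-\overline{a_n}z},\qquad
\Theta=\prod_{n\ge1}b_n,\qquad k=\frac{1-\Theta}{1-z}.
$$
*Then $\Theta$ is a nonconstant inner function and $k\in H^2$. Moreover:*

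*(a) If $t_n=2^{-n}$, then $k\notin L^4$. Hence $k\otimes k$ has no symbol in $L^4$, and in particular no bounded symbol.*

*(b) If $t_n=n^{-2}$, then $k\otimes k$ has a symbol that lies in every $L^p$ with $p<\infty$, but it has no bounded symbol.*

**Proof.** In both cases $8^{-n}\le t_n\le1$, so
$$
t_n/2\le\sin t_n\le|1-a_n|\le t_n+8^{-n}\le 2t_n .
$$
Let $s_n(z)=(1-\overline{a_n}z)^{-1}$ be the reproducing kernel of $H^2$ at $a_n$. Direct calculation gives
$$
d_n:=\frac{1-b_n}{1-z}=\frac{1-|a_n|^2}{1-a_n}\,s_n .
$$
Thus $\|d_n\|_2=(1-|a_n|^2)^{1/2}/|1-a_n|$ and $\|d_n\|_\infty\le2/|1-a_n|$. For $2\le p<\infty$ it follows that
$$
\|d_n\|_p\le\|d_n\|_2^{2/p}\,\|d_n\|_\infty^{1-2/p}\le 8\cdot 8^{-n/p}/t_n .
$$
These bounds are summable for $p=2$ in case (a), and for every finite $p\ge 2$ in case (b). For those $p$, the telescoping sums
$$
\sum_{n=1}^N b_1\cdots b_{n-1}\,d_n=\frac{1-b_1\cdots b_N}{1-z}
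$$
converge in $H^p$ to a function $k$.

Consequently $b_1\cdots b_N$ converges in $H^2$ to $\Theta=1-(1-z)k$. A subsequence converges almost everywhere, so $\Theta$ is inner. It vanishes at every $a_n$, so it is nonconstant, $s_n\in K$, and
$$
|k(a_n)|=\frac1{|1-a_n|}\ge\frac1{2t_n}. \tag{3}
$$

(a) If $k\in L^4$, then $k^2\in H^2$, and (3) gives
$$
4^{n-1}\le|k(a_n)|^2\le\|k^2\|_2\,\|s_n\|_2\le\|k^2\|_2\;8^{n/2}.
$$
This fails for large $n$. So $k\notin L^4$, and Theorem 1 applies.

(b) The symbol $k+\overline{zk}$ lies in every $L^p$ with $p<\infty$. Suppose there were also a bounded symbol $\psi$. Pairing (2) with $s_n\in K$ and using (3), we obtain
$$
\tfrac12|k(0)|\,n^2\le|\langle\psi e,s_n\rangle|\le2\|\psi\|_\infty\|s_n\|_1 . \tag{4}
$$
For $0\le r<1$ and $|t|\le\pi$ we have $|1-re^{it}|\ge\max(1-r,|t|/\pi)$. Hence
$$
\|s_n\|_1\le\int_0^1\frac{dx}{\max(8^{-n},x)}=1+n\log8 .
$$
This contradicts (4) for large $n$. $\qquad\blacksquare$

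Part (b) uses only the two identities from Section 2, namely (2) and the formula for the symbol, so it does not depend on M. Riesz's theorem. It also shows that the converse of the last sentence of Theorem 1 is false.

## 4. The kernel estimate

The same test function proves the more general obstruction in [3]. For $\lambda\in\mathbb D$, let
$$
k_\lambda(z)=\frac{1-\overline{\Theta(\lambda)}\Theta(z)}{1-\overline\lambda z},\qquad
\widetilde k_\lambda(z)=\frac{\Theta(z)-\Theta(\lambda)}{z-\lambda}.
$$
The first function is the reproducing kernel of $K$ at $\lambda$. On $\mathbb T$ we have $\widetilde k_\lambda=\Theta\,\overline{zk_\lambda}$, so $\widetilde k_\lambda\in K$ and $|\widetilde k_\lambda|=|k_\lambda|$.

**Theorem 3** ([3, Theorem 5.6]). *Let $\Theta$ be any nonconstant inner function. If every bounded truncated Toeplitz operator on $K$ has a bounded symbol, then for $2<p<\infty$,*
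$$
\sup_{\lambda\in\mathbb D}\frac{\|k_\lambda\|_p}{\|k_\lambda\|_2^2}<\infty .
$$

**Proof.** We begin as in [3]. The bounded truncated Toeplitz operators form a norm-closed space [8, Theorem 4.2]. By the open mapping theorem, there is a constant $C$ such that each such operator $A$ has a symbol $\psi$ with $\|\psi\|_\infty\le C\|A\|$.

The operator $\widetilde k_\lambda\otimes k_\lambda$ has the symbol $\Theta/(z-\lambda)$, as Sarason observed [8, Theorem 5.1]. Indeed, for $f\in K$,
$$
\frac{\Theta f}{z-\lambda}=f(\lambda)\widetilde k_\lambda+\Theta\,\frac{f-f(\lambda)}{z-\lambda}+\frac{\Theta(\lambda)f(\lambda)}{z-\lambda},
$$
and the three terms lie in $K$, $\Theta H^2$ and $L^2\ominus H^2$, respectively.

This operator has norm $\|k_\lambda\|_2^2$, so it has a symbol $\psi_\lambda$ with $\|\psi_\lambda\|_\infty\le C\|k_\lambda\|_2^2$. Applying it to $e=P1$ gives $e(\lambda)\widetilde k_\lambda=P(\psi_\lambda e)$. Since $|e(\lambda)|\ge1-|\Theta(0)|$,
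$$
(1-|\Theta(0)|)\,\|k_\lambda\|_p\le 2C\,\|P\|_{L^p\to L^p}\,\|k_\lambda\|_2^2 .\qquad\blacksquare
$$
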